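\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\poly}{{\mathrm{poly}}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\osigma}{\overline{\sigma}}
\newcommand{\oB}{\overline{B}}
\newcommand{\Etil}{\widetilde{E}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}

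\begin{document}
\title{A Wick formula for symmetric pairs of pre-Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolb and Yakimov defined symmetric pair coideal subalgebras in the doubles of pre-Nichols algebras of diagonal type. They found the parameters for which an Iwasawa decomposition holds, and identified the resulting algebras with explicit star product deformations. We give a short proof of these results in their original generality. It rests on one explicit map from the free algebra to the double and on one identity for this map, proved by a single commutation. We also obtain their weakly universal $K$-matrix without constructing a twisted coaction.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Symmetric pairs for pre-Nichols algebras}
Quantum symmetric pairs replace the fixed subalgebra of a Lie algebra involution by a coideal subalgebra of a quantum group. The general theory is due to G.~Letzter \cite{Le99}, \cite{Le02} and, for Kac--Moody algebras, to S.~Kolb \cite{Ko}. Kolb and M.~Yakimov \cite{KY} carried the quasi-split case over to the double $U=U^+HU^-$ of any pre-Nichols algebra $T/\cI$ with symmetric diagonal braiding $(q_{ij})$. Here $T$ is the free algebra on $x_1,\dots,x_n$. This setting includes quantum supergroups and quantum groups at roots of unity. Their coideal subalgebra $B_\bc$ is generated by a group algebra $H_\theta\subseteq H$ and the elements
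\[
 B_i=F_i+X_i,\qquad X_i=c_iE_{\tau i}K_i^{-1}.
\]
There is a natural surjection $\varphi$ from $\gr(B_\bc)$ onto the partial bosonization $A=H_\theta\ltimes U^-$. It need not be injective, because a relation between the $F_i$ need not deform to a relation between the $B_i$. The main result of \cite{KY} decides when $\varphi$ is injective and then describes $B_\bc$ by a closed formula for a new product on $A$. This description leads to a $K$-matrix.

\subsection{Earlier proofs}
In \cite{KY} the size of $B_\bc$ is determined by Letzter's method of projections, which analyses extremal terms of coproducts. The argument is run once in a Heisenberg double and once in $U$. The closed formula is shown to be associative by a separate calculation with triple sums. The $K$-matrix then requires an inversion of this formula and a twisted coaction, whose properties are again verified by calculation.

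For Drinfeld--Jimbo quantum groups, the star product approach was extended to arbitrary Satake diagrams and simplified in \cite{KY26}. There the size of $B_\bc$ is already known. Chen, Lu, Pan, Ruan and Wang \cite{CLPRW} define a related product on any Hopf algebra with a Hopf pairing, and its associativity is immediate. The resulting $\imath$Hopf algebra maps to the double once a \emph{twisted compatible map} is given; see \cite{CRZ} for the application to supergroups. R.~Xiong \cite{Xi} interprets this product as a cocycle twist and the compatible maps as its characters. In the general form of this theory the character is an input. In the setting of \cite{KY} the required character need not exist, and deciding its existence is the problem to be solved.

\subsection{Goal of this paper}
We prove the results of \cite{KY} by writing down the map from $U^-$ to $B_\bc$ on the free algebra, where it exists for all parameters. Let $F,X:T\to U$ be the algebra homomorphisms sending $x_i$ to $F_i$ and $X_i$, and set $\gamma_i=c_iq_{i,\tau i}$. Using the skew derivations $\partial^L_i$ and the iterated braided coproduct $f\mapsto f_1\ot f_2\ot f_3$ of $T$, define
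\begin{gather*}
 \zeta(1)=1,\qquad \zeta(x_if)=-\gamma_i\,\zeta(\partial^L_{\tau i}f),\\
 W(f)=F(f_1)\,\zeta(f_2)K_{-\deg f_2}\,X(f_3).
\end{gather*}
Moving $X_i$ past $F(f_1)$ gives the \emph{Wick formula}
\begin{equation}\label{eq:intro}
 B_iW(f)=W(x_if)+\gamma_iK_{\tau i}K_i^{-1}W(\partial^L_{\tau i}f).
\end{equation}
It follows that $\varphi$ is injective exactly when $W(\cI)=0$. As $\cI$ is a coideal killed by $F$ and $X$, the only obstruction is the scalar $\zeta$ in the middle. In the Heisenberg double the middle factor disappears, and the two outer factors give the closed formula for the star product. In particular, associativity never has to be checked.

\subsection{Results}
We keep the lettering of \cite{KY}. All references to that paper are to its arXiv version of January 2019.

\medskip
\noindent{\bf Theorem A.} (Theorem \ref{thm:A}) \textit{Let $\cI$ be generated by homogeneous elements $p_j$ of degrees $\lambda_j$. Then $\varphi$ is an isomorphism if and only if, for each $j$, the coefficient of $K_{-\lambda_j}$ in $p_j(B_1,\dots,B_n)\in U^+HU^-$ is zero. This is also equivalent to $\zeta(p_j)=0$ for all $j$.}

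\medskip
\noindent{\bf Theorem B.} (Theorem \ref{thm:B}) \textit{For every $\bc$, the image $\oB_\bc$ of $B_\bc$ in the Heisenberg double satisfies $\gr(\oB_\bc)\cong A$ and gives an Iwasawa decomposition.}

\medskip
\noindent{\bf Theorems D and E.} (Theorems \ref{thm:D} and \ref{thm:E}) \textit{For every $\bc$ there is a unique $0$-equivariant star product on $A$ with
\[
 F_i*v=F_iv+\gamma_iK_{\tau i}K_i^{-1}\partial^L_{\tau i}(v)\qquad\text{for } v\in U^-.
\]
It is expressed through the quasi $R$-matrix $\Theta$ by formula \eqref{eq:closed}. If $\varphi$ is an isomorphism, then so is the natural projection $\psi:B_\bc\to(A,*)$.}

\medskip
\noindent{\bf Theorem F.} (Theorem \ref{thm:F}) \textit{Suppose that $T/\cI$ is a Nichols algebra, that $\varphi$ is an isomorphism and that all $c_i\ne0$. Then $(\psi^{-1}\ot\id)(\Theta)$ makes $B_\bc$ weakly quasitriangular up to completion.}

\medskip
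Theorem C of \cite{KY} is a tool for evaluating the criterion in Theorem A; see Remark \ref{rem:C}. The only results that we quote are the basic structure of $U$, including its triangular decomposition, and the standard pairing between its two halves.

\subsection{Origin of the ideas}
The recursion \eqref{eq:intro} is the one that Theorem D of \cite{KY} predicts for $\psi^{-1}$. Our contribution is to solve it directly on $T$ and to derive the theorems from the solution. The three-factor shape of $W$ parallels the maps $\xi_{\tau,\chi}$ of \cite{CLPRW}, with $\zeta$ in the role of the compatible map. The two-factor version is an analog of the Wick products of $q$-Gaussian variables \cite{BKS}, whence the name. Related recursions for $\imath$quantum groups occur in \cite{BWW}.

Three short arguments follow \cite{KY} and are included in full: the reduction to generators of $\cI$, the uniqueness of the star product, and Lemma \ref{lem:intertwine}. For the coproducts of the $K$-matrix we use the uniqueness argument of \cite[Theorem 4.1.2]{Lu}, which is familiar for quasi $K$-matrices from \cite{BW}, \cite{AV}.

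\section{The Wick map}
After fixing notation we prove the identity on which the rest of the paper depends.

\subsection{The setting}
Let $\Bbbk$ be a field and $I=\{1,\dots,n\}$. Let $\alpha_i$, $i\in I$, be the standard basis of $\Z^n$, and let $|\mu|$ be the sum of the coordinates of $\mu\in\Z^n$. Fix a symmetric bicharacter $\chi$ of $\Z^n$ with values $q_{ij}=\chi(\alpha_i,\alpha_j)\in\Bbbk^\times$, a permutation $\tau$ of $I$ with $\tau^2=\id$ and $q_{\tau i,\tau j}=q_{ij}$, and parameters $\bc=(c_i)\in\Bbbk^n$.

The free algebra $T=\Bbbk\langle x_i\mid i\in I\rangle$ is graded by $\deg x_i=\alpha_i$. Subscripts $\le m$ and $<m$ refer to total degree, and $\tau$ acts on $T$ and $\Z^n$ by permuting indices. Put $t_if=\chi(\alpha_i,\mu)f$ for $f\in T_\mu$. The braided coproduct $r(f)=f_1\ot f_2$, with summation understood, is given by
\begin{equation}\label{eq:r}
 r(1)=1\ot1,\qquad r(x_if)=x_if_1\ot f_2+t_if_1\ot x_if_2 .
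\end{equation}
It is coassociative, and we write $r^{(2)}(f)=f_1\ot f_2\ot f_3$. Let $x_i^*(f)$ be the coefficient of $x_i$ in $f$. The skew derivations are $\partial^L_if=x_i^*(f_1)f_2$ and $\partial^R_if=f_1x_i^*(f_2)$. Coassociativity gives
\begin{equation}\label{eq:coass}
 \partial_i^Lf_1\ot f_2\ot f_3=r^{(2)}(\partial^L_if),\qquad
 \partial^R_if_1\ot f_2\ot f_3=f_1\ot\partial^L_if_2\ot f_3 .
\end{equation}

Let $\cI\subset T$ be a $\Z^n$-graded ideal in total degrees at least $2$, with $\tau(\cI)=\cI$ and $r(\cI)\subseteq\cI\ot T+T\ot\cI$. Let $H$ be the group algebra of $\Z^n$ with basis $K_\mu$, and put $K_i=K_{\alpha_i}$. The double $U$ is generated by $H$ and elements $E_i,F_i$, with relations
\begin{gather*}
 K_iE_j=q_{ij}E_jK_i,\qquad K_iF_j=q_{ij}^{-1}F_jK_i,\qquad [E_i,F_j]=\delta_{ij}(K_i-K_i^{-1}),\\
 E(\cI)=F(\cI)=0.
\end{gather*}
Here $E(f)$ and $F(f)$ are the values of $f\in T$ at $x_i=E_i$ and at $x_i=F_i$. We use the following facts from \cite[Section 4]{He}. The maps $E,F$ identify $T/\cI$ with subalgebras $U^+,U^-$. Multiplication $U^+\ot H\ot U^-\to U$ is bijective, also in the reverse order. Finally, $U$ is a Hopf algebra with bijective antipode $S$ and
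\begin{equation}\label{eq:Delta}
 \Delta E_i=E_i\ot1+K_i\ot E_i,\quad \Delta F_i=F_i\ot K_i^{-1}+1\ot F_i,\quad \Delta K_i=K_i\ot K_i.
\end{equation}
We grade $U$ by giving $E_i,F_i,K_i$ the weights $\alpha_i,-\alpha_i,0$. The Leibniz rule for commutators reads
\begin{equation}\label{eq:comm}
 [E_j,F(g)]=K_jF(\partial^L_jg)-F(\partial^R_jg)K_j^{-1}\qquad\text{for } g\in T.
\end{equation}
In particular, the skew derivations descend to $U^-$.

Set $k_\mu=K_{\tau\mu-\mu}$ and $k_i=k_{\alpha_i}$, and let $H_\theta$ be the span of the $k_\mu$. Put
\[
 \gamma_i=c_iq_{i,\tau i},\qquad X_i=c_iE_{\tau i}K_i^{-1}=\gamma_iK_i^{-1}E_{\tau i},\qquad B_i=F_i+X_i,
\]
and define algebra homomorphisms $X,B:T\to U$ by $x_i\mapsto X_i$ and $x_i\mapsto B_i$. For a word $g=x_{i_1}\cdots x_{i_m}$ of degree $\mu$ we have
\begin{equation}\label{eq:X}
 X(g)=a_\mu K_{-\mu}E(\tau g),\qquad a_\mu=c_{i_1}\cdots c_{i_m}\prod_{l\le l'}q_{\tau i_l,i_{l'}} .
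\end{equation}
The scalar $a_\mu$ depends only on $\mu$, because $q_{\tau i,j}=q_{\tau j,i}$. Hence \eqref{eq:X} holds for all $g\in T_\mu$, and $X(\cI)=0$.

The algebra $B_\bc$ is generated by $H_\theta$ and the $B_i$. It is a right coideal, as
\begin{equation}\label{eq:DeltaB}
 \Delta B_i=B_i\ot K_i^{-1}+1\ot F_i+k_i\ot X_i.
\end{equation}
Conjugation by $k_\mu$ multiplies $B_i$ and $F_i$ by the same scalar. Therefore $B_\bc$ is a filtered algebra with $\cF_m=H_\theta B(T_{\le m})$ and $\cF_{-1}=0$.

\subsection{The Wick formula}
Define a linear form $\zeta$ on $T$ by recursion on words:
\begin{equation}\label{eq:zeta}
 \zeta(1)=1,\qquad \zeta(x_ig)=-\gamma_i\,\zeta(\partial^L_{\tau i}g).
\end{equation}
Each step lowers the degree by some $\alpha_i+\alpha_{\tau i}$, so $\zeta(T_\mu)=0$ unless $\tau\mu=\mu$. Define linear maps $Z,W:T\to U$ by
\[
 Z(g)=\zeta(g)K_{-\mu}\quad\text{for } g\in T_\mu,\qquad W(f)=F(f_1)Z(f_2)X(f_3).
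\]

\begin{prop}\label{prop:wick}
For all $i\in I$ and $f\in T$ we have
\[
 B_iW(f)=W(x_if)+\gamma_ik_iW(\partial^L_{\tau i}f).
\]
\end{prop}
\begin{proof}
Put $j=\tau i$. Multiplying \eqref{eq:comm} on the left by $\gamma_iK_i^{-1}$ gives
\begin{equation}\label{eq:XF}
 X_iF(g)=F(t_ig)X_i+\gamma_ik_iF(\partial^L_jg)-\gamma_iF(t_i\partial^R_jg)K_i^{-1}K_j^{-1}.
\end{equation}
We have $X_iZ(g)=Z(t_ig)X_i$, since $\zeta$ is supported in $\tau$-invariant degrees. Moreover, $-\gamma_iK_i^{-1}K_j^{-1}Z(\partial^L_jg)=Z(x_ig)$ by \eqref{eq:zeta}. Now take $g=f_1$ in \eqref{eq:XF}, multiply on the right by $Z(f_2)X(f_3)$ and use \eqref{eq:coass}. Term by term we obtain
\[
 X_iW(f)=F(t_if_1)Z(t_if_2)X(x_if_3)+\gamma_ik_iW(\partial^L_jf)+F(t_if_1)Z(x_if_2)X(f_3).
\]
By \eqref{eq:r}, the two outer terms and $F_iW(f)=F(x_if_1)Z(f_2)X(f_3)$ add up to $W(x_if)$.
\end{proof}

\begin{cor}\label{cor:wick}
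\textup{(i)} We have $W(f)-B(f)\in\cF_{m-1}$ for $f\in T_{\le m}$, and $\cF_m=H_\theta W(T_{\le m})$.

\textup{(ii)} If $p\in\cI_\lambda$ and $\zeta(\cI_{<|\lambda|})=0$, then $W(p)=\zeta(p)K_{-\lambda}$.
\end{cor}
\begin{proof}
Part (i) follows from $W(1)=1$ and the proposition by induction on $m$. For (ii), note that each homogeneous component of $r^{(2)}(p)$ lies in
\[
 \cI\ot T\ot T+T\ot\cI\ot T+T\ot T\ot\cI .
\]
As $F(\cI)=X(\cI)=0$ and $Z(\cI_{<|\lambda|})=0$, only the component $1\ot p\ot1$ contributes to $W(p)$.
\end{proof}

\section{The size of the coideal subalgebras}
We show that the size of $B_\bc$ is governed by $W(\cI)$, and then read off Theorems A and B.

\subsection{The projection onto the partial bosonization}
Let $G^+$ be the subalgebra generated by the $\Etil_i=E_iK_i^{-1}$, and let $H^\poly$ be generated by $H_\theta$ and the $K_i^{-1}$. In view of
\begin{equation}\label{eq:cross}
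 q_{ij}^{-1}\Etil_iF_j-F_j\Etil_i=\delta_{ij}(1-K_i^{-2}),
\end{equation}
the space $U^\poly=U^-H^\poly G^+=G^+H^\poly U^-$ is a subalgebra. It contains $B_\bc$, because $X_i=c_i\Etil_{\tau i}k_i$. The \emph{Heisenberg double} $\Heis$ is its quotient by the ideal generated by the $K_i^{-1}$. Let $\kappa$ be the quotient map, and filter $\oB_\bc=\kappa(B_\bc)$ by the $\kappa(\cF_m)$.

Put $A=U^-H_\theta$, graded by total degree in the $F_i$. The $K_i^{-1}$ commute with all generators up to scalars, and $H^\poly=H_\theta\oplus\sum_iK_i^{-1}H^\poly$. Hence $\Heis\cong A\ot G^+\cong G^+\ot A$ by multiplication. Let $\psi:\Heis\cong A\ot G^+\to A$ be the projection which kills the elements of positive degree in $G^+$. We also write $\psi$ for $\psi\circ\kappa$. This map is left $A$-linear and right $H_\theta$-linear. Its kernel is a left ideal, so
\begin{equation}\label{eq:psipsi}
 \psi(uv)=\psi(u\psi(v)).
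\end{equation}
From the definition of $W$ we see that
\begin{equation}\label{eq:psiW}
 \kappa W(f)=\kappa\big(F(f_1)X(f_2)\big),\qquad \psi(hW(f))=hF(f)\quad\text{for } h\in H_\theta.
\end{equation}
By Corollary \ref{cor:wick}(i), it follows that $\psi(\cF_m)=A_{\le m}$, and that $\psi(hB(f))\equiv hF(f)$ modulo $A_{<m}$ for $f\in T_{\le m}$. Thus the graded maps associated with $\psi$ are the surjective algebra homomorphisms
\[
 \varphi:\gr(B_\bc)\to A,\qquad \overline\varphi:\gr(\oB_\bc)\to A
\]
which fix $H_\theta$ and send the class of $B_i$ to $F_i$.

Let $H'$ be generated by the $K_i^{\pm1}$ for $i$ in a set of representatives of the $\tau$-orbits, so that $H\cong H'\ot H_\theta$.

\begin{lem}\label{lem:size}
The following are equivalent:
\begin{enumerate}
\item $\varphi$ is an isomorphism;
\item $\psi:B_\bc\to A$ is bijective;
\item $W(\cI)=0$;
\item multiplication $U^+H'\ot B_\bc\to U$ is bijective \textup{(}Iwasawa decomposition\textup{)}.
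\end{enumerate}
The same holds with $\overline\varphi,\oB_\bc,\kappa W,G^+,\Heis$ in place of $\varphi,B_\bc,W,U^+H',U$.
\end{lem}
\begin{proof}
Conditions (1) and (2) are equivalent because $\psi(\cF_m)=A_{\le m}$ for all $m$. Choose a graded complement $T'$ of $\cI$ in $T$ and put $B'=H_\theta W(T')$. By \eqref{eq:psiW}, the map $\psi$ is bijective from $B'$ to $A$ and zero on $H_\theta W(\cI)$. Hence $B_\bc=B'\oplus H_\theta W(\cI)$, and (2) is equivalent to (3).

For $f\in T_{\le m}$ the relations of $U$ give $B(f)\in F(f)+U^+HF(T_{<m})$. By Corollary \ref{cor:wick}(i) the same is true of $W(f)$. The triangular decomposition now shows that multiplication $U^+H'\ot B'\to U$ is always bijective. So (4) means $B_\bc=B'$, which is (3). The same argument applies in $\Heis$.
\end{proof}

\begin{thm}\label{thm:B}
For every $\bc\in\Bbbk^n$ the maps $\overline\varphi$ and $\psi:\oB_\bc\to A$ are bijective, and so is multiplication $G^+\ot\oB_\bc\to\Heis$.
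\end{thm}
\begin{proof}
For $p\in\cI$ we have $F(p_1)X(p_2)=0$, because $\cI$ is a coideal killed by $F$ and $X$. Thus $\kappa W(\cI)=0$, and Lemma \ref{lem:size} applies.
\end{proof}

\subsection{The condition on the parameters}
Let $\pi_\lambda$ be the projection of $U=\bigoplus U^+_\alpha K_\nu U^-_{-\beta}$ onto the summand $\Bbbk K_{-\lambda}$. In \cite{KY} it is written $\pi_{0,0}\circ P_{-\lambda}$. We have
\begin{equation}\label{eq:low}
 \pi_\lambda(\cF_m)=0\qquad\text{if } m<|\lambda|.
\end{equation}
Indeed, give $F_i,\Etil_i,K_i^{-1}$ length $1$ and the $k_\mu$ length $0$. Elements of $\cF_m$ are combinations of monomials of length at most $m$. Reordering by \eqref{eq:cross} does not increase the length, whereas $K_{-\lambda}$ has length $|\lambda|$.

\begin{thm}\label{thm:A}
Let $p_j\in T_{\lambda_j}$ be any family of homogeneous generators of $\cI$, finite or not. The following are equivalent:
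\begin{enumerate}
\item $\varphi$ is an isomorphism;
\item $\pi_{\lambda_j}(B(p_j))=0$ for all $j$;
\item $\zeta(p_j)=0$ for all $j$.
\end{enumerate}
If these conditions fail, then $K_{-\lambda_j}\in B_\bc$ for some $j$.
\end{thm}
\begin{proof}
Let $p\in\cI_\lambda$ and suppose that $\zeta(\cI_{<|\lambda|})=0$. Corollary \ref{cor:wick} and \eqref{eq:low} give
\begin{equation}\label{eq:obstruction}
 \pi_\lambda(B(p))=W(p)=\zeta(p)K_{-\lambda}.
\end{equation}
If $\zeta(\cI)=0$, then all three conditions hold by \eqref{eq:obstruction} and Lemma \ref{lem:size}.

Otherwise choose $\lambda$ with $\zeta(\cI_\lambda)\ne0$ and $|\lambda|$ minimal. There are words $f,g$ and an index $j$ such that $p=fp_jg\in\cI_\lambda$ and $\zeta(p)\ne0$. Suppose that $|\lambda_j|<|\lambda|$. Then $W(p_j)=0$, so $B(p_j)\in\cF_{|\lambda_j|-1}$ and $B(p)\in\cF_{|\lambda|-1}$. This contradicts \eqref{eq:low} and \eqref{eq:obstruction}. Hence $p=p_j$. Now \eqref{eq:obstruction} shows that all three conditions fail and that $K_{-\lambda_j}\in B_\bc$.
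\end{proof}

\begin{rema}\label{rem:C}
The summand $1$ in \eqref{eq:cross} lowers the length, so it may be dropped when computing $\pi_\lambda(B(p))$ for any $p\in T_\lambda$. What remains is the cross relation of the negative Heisenberg double of \cite{KY}. It is homogeneous if $F_i,\Etil_i$ have degree $-\alpha_i$ and $K_\nu$ has degree $\nu$. In that algebra the Cartan component of $B(p)$ is therefore a multiple of $K_{-\lambda}$, and hence equals $\pi_\lambda(B(p))$. This is Theorem C of \cite{KY}.
\end{rema}

\begin{eg}
Condition (3) requires no calculation in a double. Let $\tau$ interchange $1$ and $2$, and write $q=q_{12}$ and $s=q_{11}=q_{22}$. The recursion \eqref{eq:zeta} gives
\[
 \zeta(x_1x_2)=-qc_1,\quad \zeta(x_1x_2x_1x_2)=q^2c_1^2+sq^3c_1c_2,\quad \zeta(x_1x_2^2x_1)=q^2(1+s)c_1c_2 ,
\]
and likewise with $1$ and $2$ interchanged. For $q=1$ we get $\zeta(x_1x_2-x_2x_1)=c_2-c_1$. For $q^2=s=-1$ we get $\zeta\big((x_1x_2-qx_2x_1)^2\big)=c_2^2-c_1^2$. These are the obstructions found in \cite[Sections 3.1, 3.2]{KY} for orthogonal simple roots and for small quantum $\mathfrak{sl}_3$ at a fourth root of unity.
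\end{eg}

\section{The star product on the partial bosonization}
In this section $\bc$ is arbitrary. We transport the product of $\oB_\bc$ to $A$ and compute it with the help of $W$.

\subsection{Existence and uniqueness}
A \emph{star product} on $A$ is an associative bilinear product $*$ with $a*a'-aa'\in A_{<l+m}$ for $a\in A_l$ and $a'\in A_m$. It is \emph{$0$-equivariant} if $h*a=ha$ and $a*h=ah$ for $h\in H_\theta$.

By Theorem \ref{thm:B} there is a product $*$ on $A$ for which $\psi:\oB_\bc\to(A,*)$ is an algebra isomorphism. The preimage of $F(f)$ is $\kappa W(f)$. Hence \eqref{eq:psipsi} and \eqref{eq:psiW} give
\begin{equation}\label{eq:star}
 F(f)*v=\psi(W(f)v)=F(f_1)\,\psi(X(f_2)v)\qquad\text{for } f\in T,\ v\in A.
\end{equation}
For $v\in U^-$ we have $\psi(X_iv)=\gamma_ik_i\partial^L_{\tau i}(v)$ by \eqref{eq:XF}. In particular, $\psi(X(g)F_i)=0$ for words $g$ with at least two letters. So \eqref{eq:star} has the special cases
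\begin{equation}\label{eq:LR}
 F_i*v=F_iv+\gamma_ik_i\,\partial^L_{\tau i}(v),\qquad v*F_i=vF_i+\gamma_{\tau i}\,\partial^R_{\tau i}(v)k_{\tau i}
\end{equation}
for $v\in U^-$.

\begin{thm}\label{thm:D}
The product $*$ is the unique $0$-equivariant star product on $A$ satisfying the first formula in \eqref{eq:LR}. If $\varphi$ is an isomorphism, then $\psi:B_\bc\to(A,*)$ is an algebra isomorphism.
\end{thm}
\begin{proof}
It is a star product because $\overline\varphi$ is an algebra isomorphism, and it is $0$-equivariant because $\psi$ is a map of $H_\theta$-bimodules. Let $\circ$ be another such product. By associativity, the elements $a$ with $a\circ a'=a*a'$ for all $a'$ form a subalgebra of $(A,*)$. It contains $H_\theta$. It also contains the $F_i$, since $F_i\circ(vh)=(F_i\circ v)h$ for $v\in U^-$ and $h\in H_\theta$. Hence it is all of $A$. Finally, $\psi:B_\bc\to(A,*)$ is a homomorphism because it factors through $\kappa$, and Lemma \ref{lem:size} gives the last claim.
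\end{proof}

\subsection{The closed formula}
It remains to write \eqref{eq:star} in the notation of \cite{KY}. We recall the standard pairing; see \cite[1.2]{Lu}, \cite[Proposition 2.10]{AS} and \cite[Theorem 5.8]{He}. There is a unique symmetric bilinear form on $T$ with
\begin{equation}\label{eq:form}
 (1,1)=1,\qquad (f,x_ig)=(\partial^L_if,g),\qquad (f,gx_i)=(\partial^R_if,g).
\end{equation}
It is $\tau$-invariant, and distinct $T_\mu$ are orthogonal. Its radical $\cI_{\max}$ contains $\cI$, and $T/\cI_{\max}$ is the Nichols algebra. The formula
\[
 \langle F(f)K_\mu,E(g)K_\nu\rangle=\chi(\mu,\nu)^{-1}(f,g)
\]
defines a skew Hopf pairing of $U^-H$ with $U^+H$. Writing $\Delta v=v_{(1)}\ot v_{(2)}$, we obtain a left and a right action of $U^+H$ on $U^-H$:
\[
 e\lact v=\langle v_{(1)},e\rangle v_{(2)},\qquad v\ract e=\langle v_{(2)},e\rangle v_{(1)}.
\]
The Hopf ideal $E(\cI_{\max})H$ acts by zero. From \eqref{eq:r} and \eqref{eq:Delta} we get $\Delta F(f)=F(f_2)\ot F(f_1)K_{-\deg f_2}$, and therefore
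\begin{equation}\label{eq:actions}
 e\lact F(f)=\langle F(f_2),e\rangle F(f_1)K_{-\deg f_2},\qquad F(f)\ract E_j=F(\partial^L_jf).
\end{equation}

Choose families $\{b\}$ and $\{b^*\}$ in $T_\rho$ which give dual bases modulo $\cI_{\max}$, and abbreviate $\sum_bF(b)\ot E(b^*)$ to $F_\rho\ot E_\rho$. Let $\osigma:U^-\to U^+H$ be the algebra homomorphism with $\osigma(F_i)=c_{\tau i}K_iE_{\tau i}$. It is well defined because, as in \eqref{eq:X},
\begin{equation}\label{eq:sigma}
 \osigma(F(g))=a_{\tau\rho}E(\tau g)K_\rho\qquad\text{for } g\in T_\rho .
\end{equation}

\begin{thm}\label{thm:E}
For every $\bc\in\Bbbk^n$ and all $u,v\in U^-$ we have
\begin{equation}\label{eq:closed}
 u*v=\sum_\rho(-1)^{|\rho|}\big(\osigma(F_\rho)\lact u\big)K_\rho\big[v\ract(S^{-1}(E_\rho)K_\rho)\big].
\end{equation}
In particular, the right hand side extends to a $0$-equivariant star product on $A$.
\end{thm}
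\begin{proof}
For $y\in G^+$ of weight $\rho$ we claim that
\[
 \psi(yv)=(-1)^{|\rho|}\,v\ract S^{-1}(y).
\]
For the generators $y=K_j^{-1}E_j=-S(E_j)$, both sides equal $\partial^L_j(v)$ by \eqref{eq:comm} and \eqref{eq:actions}. The claim follows, since both sides are left actions of $G^+$.

Let $g\in T_\mu$ and $\rho=\tau\mu$. By \eqref{eq:X} we have $X(g)=k_\mu y$ with $y=K_{-\rho}\,a_\mu E(\tau g)\in G^+$. Modulo $E(\cI_{\max})$, expansion in dual bases and \eqref{eq:sigma} give
\[
 a_\mu E(\tau g)\equiv\sum_b a_\mu(g,\tau b)E(b^*)=\langle F(g),\osigma(F_\rho)\rangle E_\rho .
\]
Consequently
\[
 \psi(X(g)v)=(-1)^{|\rho|}\langle F(g),\osigma(F_\rho)\rangle K_{-\mu}K_\rho\big[v\ract(S^{-1}(E_\rho)K_\rho)\big].
\]
Insert this into \eqref{eq:star} with $u=F(f)$ and $g=f_2$. The first formula in \eqref{eq:actions} turns the result into \eqref{eq:closed}.
\end{proof}

\section{The quasi $K$-matrix}
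We now make the assumptions of \cite[Section 6.5]{KY}: the ideal $\cI$ equals $\cI_{\max}$, the map $\varphi$ is an isomorphism, and all $c_i$ are nonzero. The quasi $R$-matrix and the quasi $K$-matrix are the formal sums
\[
 \Theta=\sum_\rho(-1)^{|\rho|}F_\rho\ot E_\rho,\qquad
 \Theta^\theta=(\psi^{-1}\ot\id)(\Theta)=\sum_{\rho,b}(-1)^{|\rho|}W(b)\ot E(b^*).
\]
We show that both coproducts of $\Theta^\theta$ are forced by its intertwiner property.

\subsection{Automorphisms and completions}
We first recall the objects in the statement of Theorem F. The defining relations of $U$ show that $\osigma$ extends to an automorphism of $U$ with
\[
 \osigma(E_i)=c_{\tau i}^{-1}F_{\tau i}K_i^{-1},\qquad \osigma(K_i)=K_{\tau i}^{-1}.
\]
It maps the weight space $U_\beta$ to $U_{-\tau\beta}$. Define automorphisms $\cR^0,\cK^0$ of $U\ot U$ by
\begin{equation}\label{eq:R0K0}
\begin{aligned}
 \cR^0(u\ot1)&=u\ot K_{-\beta},&\qquad \cR^0(1\ot u)&=K_{-\beta}\ot u,\\
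 \cK^0(u\ot1)&=u\ot k_\beta,& \cK^0(1\ot u)&=k_\beta\ot\osigma(u)
\end{aligned}
\end{equation}
for $u\in U_\beta$. In each line the images of the two tensor factors commute. As $\cK^0(B_i\ot1)=B_i\ot k_i^{-1}$, the map $\cK^0$ restricts to an automorphism of $B_\bc\ot U$. By \eqref{eq:DeltaB},
\begin{equation}\label{eq:K0B}
 \cK^0(\Delta B_i)=B_i\ot K_i+1\ot F_i+\gamma_{\tau i}k_{\tau i}\ot E_{\tau i}K_i .
\end{equation}

For signs $s_1,\dots,s_m$, let $\cC_{s_1\dots s_m}$ be the completion of $B_\bc\ot U^{\ot m}$ with respect to the left ideals
\[
 \sum_{|\mu_1|+\dots+|\mu_m|\ge N}B_\bc\ot UU^{s_1}_{s_1\mu_1}\ot\dots\ot UU^{s_m}_{s_m\mu_m},\qquad N\ge0.
\]
Right multiplication by each generator is continuous, so these completions are algebras. By the triangular decomposition their elements are formal series indexed by $(\mu_1,\dots,\mu_m)$. We complete $U\ot U$ in the same way. The series $\Theta$ and $\Theta^\theta$ have constant term $1$ and are invertible in the completions used below. Put
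\[
 \cR=\Ad(\Theta_{21})\circ\cR^0,\qquad \cK=\Ad(\Theta^\theta)\circ\cK^0:\cC_-\to\cC_+ ,
\]
where $\Ad(Y)$ is conjugation by $Y$. For either sign $s$, the map $\cR_{23}=\Ad(\Theta_{32})\cR^0_{23}$ acts on $\cC_{s-}$, and $\cR_{32}=\Ad(\Theta_{23})\cR^0_{23}$ acts on $\cC_{s+}$. Thus we have isomorphisms $\cK_{12}:\cC_{-s}\to\cC_{+s}$ and
\[
 \cL=\cR_{32}\cK_{13}\cR_{23}:\cC_{s-}\to\cC_{s+},\qquad \cL^0=\cR^0_{23}\cK^0_{13}\cR^0_{23}:\cC_{s-}\to\cC_{s+}.
\]

\subsection{The intertwiner property}
\begin{lem}\label{lem:intertwine}
We have $\cR\circ\Delta=\Delta^\op$ on $U$ and $\cK\circ\Delta=\Delta$ on $B_\bc$.
\end{lem}
\begin{proof}
By duality, \eqref{eq:form} says that
\begin{equation}\label{eq:dTheta}
 (\partial^L_i\ot\id)(\Theta)=-(1\ot E_i)\Theta,\qquad(\partial^R_i\ot\id)(\Theta)=-\Theta(1\ot E_i).
\end{equation}
With \eqref{eq:comm} this gives $\Delta(E_i)\Theta=\Theta(E_i\ot1+K_i^{-1}\ot E_i)$. Let $\omega$ be the automorphism of $U$ which interchanges $E_i$ and $F_i$ and inverts $K_i$. The map $\omega\ot\omega$ followed by the flip fixes $\Theta$, so also
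\begin{equation}\label{eq:FTheta}
 (F_i\ot K_i^{-1}+1\ot F_i)\Theta=\Theta(F_i\ot K_i+1\ot F_i).
\end{equation}
Since $\Theta$ commutes with $\Delta(H)$, we have $\Delta(u)\Theta=\Theta\,\cR^0(\Delta^\op u)$ for all generators $u$. Flipping the factors proves the first claim.

Use \eqref{eq:LR} and \eqref{eq:dTheta} to rewrite the products in the first leg of \eqref{eq:FTheta} as star products, and apply $\psi^{-1}\ot\id$. The result is
\begin{multline*}
 (B_i\ot K_i^{-1}+\gamma_ik_i\ot K_i^{-1}E_{\tau i}+1\ot F_i)\,\Theta^\theta\\
 =\Theta^\theta\,(B_i\ot K_i+\gamma_{\tau i}k_{\tau i}\ot E_{\tau i}K_i+1\ot F_i).
\end{multline*}
By \eqref{eq:DeltaB} and \eqref{eq:K0B} this means $\cK(\Delta B_i)=\Delta B_i$. Finally, $\Delta k_\mu$ is fixed by $\cK^0$, and it commutes with $\Theta^\theta$ because $\psi^{-1}$ is a map of $H_\theta$-bimodules.
\end{proof}

The other axioms of weak quasitriangularity for $(U,\cR)$ are the usual coproduct properties of a canonical element, cf.\ \cite[4.2.2]{Lu}. They do not involve $B_\bc$, and we will not use them.

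\begin{lem}\label{lem:cartan}
The following relations hold:
\[
 (\Delta\ot\id)\cK^0=\cL^0(\Delta\ot\id),\qquad
 (\id\ot\Delta)\cK^0=\cK^0_{12}\cR^0_{23}\cK^0_{13}\cR_{23}(\id\ot\Delta).
\]
\end{lem}
\begin{proof}
After replacing $\cR_{23}(\id\ot\Delta)$ by $\id\ot\Delta^\op$, these are identities between algebra homomorphisms on $U\ot U$. For $u\in U_\beta$ and for $y\in U\ot U$ of total weight $\beta$, the definitions \eqref{eq:R0K0} give
\begin{equation}\label{eq:L0}
 \cL^0(y\ot1)=y\ot k_\beta,\qquad \cL^0(1\ot1\ot u)=k_\beta\ot k_\beta\ot\osigma(u).
\end{equation}
This proves the first relation. The map $\cK^0_{12}\cR^0_{23}\cK^0_{13}$ sends $u$, placed in the first, second or third leg, to
\[
 u\ot k_\beta\ot k_\beta,\qquad k_\beta\ot\osigma(u)\ot K_{-\beta},\qquad k_\beta\ot K_{-\beta}\ot\osigma(u),
\]
respectively. This proves the second relation on $U\ot H$. On $1\ot E_i$ and $1\ot F_i$ it reduces the relation to
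\begin{align*}
 \Delta\osigma(E_i)&=K_i^{-1}\ot\osigma(E_i)+\osigma(E_i)\ot K_i^{-1}K_{\tau i}^{-1},\\
 \Delta\osigma(F_i)&=K_iK_{\tau i}\ot\osigma(F_i)+\osigma(F_i)\ot K_i,
\end{align*}
and both hold by \eqref{eq:Delta}.
\end{proof}

\subsection{Weak quasitriangularity}
\begin{thm}\label{thm:F}
The quasi $K$-matrix satisfies
\begin{align}
 (\Delta\ot\id)(\Theta^\theta)&=\Theta_{23}\cdot\cR^0_{23}(\Theta^\theta_{13})\cdot\cR^0_{23}\cK^0_{13}(\Theta_{32})&&\text{in }\cC_{\pm+},\label{eq:cop1}\\
 (\id\ot\Delta)(\Theta^\theta)&=\Theta^\theta_{12}\cdot\cK^0_{12}(\Theta_{23})\cdot\cK^0_{12}\cR^0_{23}(\Theta^\theta_{13})&&\text{in }\cC_{++}.\label{eq:cop2}
\end{align}
Moreover, $B_\bc$ is weakly quasitriangular up to completion, that is, $\cK\Delta=\Delta$ on $B_\bc$ and
\[
 (\Delta\ot\id)\cK=\cL(\Delta\ot\id),\qquad(\id\ot\Delta)\cK=\cL\cK_{12}(\id\ot\Delta).
\]
The reflection equation $\cK_{12}\cL=\cL\cK_{12}$ holds on $\cC_{--}$.
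\end{thm}
\begin{proof}
We treat both coproducts at once. Let $(\delta,\Phi)$ be $(\Delta\ot\id,\cL)$ or $(\id\ot\Delta,\cK_{12}\cL)$, and let $Y$ be the right hand side of \eqref{eq:cop1} or \eqref{eq:cop2}, respectively. Collecting the conjugations in $\Phi$ on the left and using Lemma \ref{lem:cartan}, we get
\begin{equation}\label{eq:Phi}
 \Phi\circ\delta=\Ad(Y)\circ\delta\circ\cK^0 .
\end{equation}
By Lemma \ref{lem:intertwine}, the map $\Phi$ fixes the iterated coproduct $\delta\Delta(B_i)$. Indeed, $\cR_{23}$ interchanges its last two legs, $\cK_{13}$ fixes the result, $\cR_{32}$ interchanges the legs back, and $\cK_{12}$ fixes $\delta\Delta(B_i)$. So by \eqref{eq:Phi} the element $Y$ solves the linear equations
\begin{equation}\label{eq:linear}
 \delta(\Delta B_i)\cdot D=D\cdot\delta(\cK^0\Delta B_i),\qquad i\in I,
\end{equation}
in the unknown $D$. By Lemma \ref{lem:intertwine}, so does $\delta(\Theta^\theta)$.

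Now let $D=Y-\delta(\Theta^\theta)$. The third legs of $Y$ and of $\delta(\Theta^\theta)$ lie in $U^+$. For the last factor of \eqref{eq:cop1} this holds because $K_{-\rho}\osigma(F_\rho)\in U^+$ by \eqref{eq:sigma}. Write $D=\sum_\mu D_\mu$, where $D_\mu$ has third leg in $U^+_\mu$. Then $D_0=0$, since both constant terms are $1$ in the first case and $\Theta^\theta_{12}$ in the second.

Suppose that $D_\mu\ne0$ with $|\mu|$ minimal. By \eqref{eq:DeltaB} and \eqref{eq:K0B}, both coefficients in \eqref{eq:linear} lie in $1\ot1\ot F_i+B_\bc\ot U\ot U^+H$. The part of \eqref{eq:linear} with third leg of weight $\mu-\alpha_i$ therefore reads
\[
 [1\ot1\ot F_i,D_\mu]=0\qquad\text{for all } i\in I.
\]
If $g\in T_\mu$ and $E(g)$ commutes with all $F_i$, then $\omega$ and \eqref{eq:comm} show that all $\partial^L_ig$ lie in $\cI_{\max}$. As $\mu\neq0$, this gives $E(g)=0$ by \eqref{eq:form}. Hence $D_\mu=0$, a contradiction. This proves \eqref{eq:cop1} and \eqref{eq:cop2}, and \eqref{eq:Phi} becomes $\Phi\circ\delta=\delta\circ\cK$.

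It remains to show that $\cK_{12}$ commutes with $\cL=\Ad\big((\Delta\ot\id)(\Theta^\theta)\big)\circ\cL^0$. By Lemma \ref{lem:intertwine} it fixes $(\Delta\ot\id)(\Theta^\theta)$. By \eqref{eq:L0} and $k_{-\tau\beta}=k_\beta$, the maps $\cL^0$ and $\cK^0_{12}$ commute. Finally, a nonzero term $F(b_1)Z(b_2)X(b_3)\ot E(b^*)$ of $\Theta^\theta$ has total weight $\deg b_2+\deg b_3+\tau\deg b_3$, which is $\tau$-invariant. So $\cL^0$ fixes $\Theta^\theta_{12}$ by \eqref{eq:L0}, and hence commutes with $\cK_{12}$.
\end{proof}

\end{document}
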